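\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\sqf}{sqf}
\DeclareMathOperator{\cbf}{cbf}
\DeclareMathOperator{\spf}{spf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of a hybrid estimate for $L(1/2+it,\chi)$]
{A short proof of Hiary's hybrid estimate for $L(1/2+it,\chi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M06; Secondary 11L07, 11L40.}
\keywords{Dirichlet $L$-functions, explicit Weyl bound, van der Corput
differencing, Kusmin--Landau inequality.}

\begin{abstract}
Hiary's explicit hybrid estimate for $L(1/2+it,\chi)$ is given a short proof,
in a somewhat stronger form, for all Dirichlet characters and all $|t|\ge 200$.
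The cancellation is obtained from one differencing step and an averaged
second derivative test. An explicit Weyl bound follows whenever the modulus is
a cube. Every constant can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider the Dirichlet $L$-function of a character $\chi$ to a modulus
$q\ge 1$, at a point $1/2+it$. Write $\fq:=q|t|$, and denote the divisor
function by $\tau$. Our subject is the hybrid Weyl bound, that is, an estimate
of size $\fq^{1/6}$ up to logarithms and divisor factors, with all constants
specified.

Heath-Brown~\cite{heath-brown} introduced a $q$-analogue of the van der Corput
method, and obtained $L(1/2+it,\chi)\ll\fq^{1/6+\varepsilon}$ for $|t|\ge1$
when $q$ has a divisor of size $q^{1/3}$. Young~\cite{young} gives a recent
account of that method. The first explicit hybrid Weyl bound is due to
Hiary~\cite[Theorem 1.2]{hiary}. His theorem covers every character. For a
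primitive character whose modulus is a sixth power, it gives the bound
$9.05\,\tau(q)\fq^{1/6}\log^{3/2}\fq$ once $|t|\ge200$.

We prove Hiary's theorem by a much shorter argument. The inequality that comes
out is a little stronger than his, and it has the following special case.

\begin{corollary}\label{cube corollary}
If $q$ is a cube, then every character $\chi$ modulo $q$ satisfies
\begin{equation*}
|L(1/2+it,\chi)|\le 7\,\tau(q^{1/3})\,\fq^{1/6}\log^{3/2}\fq,
\qquad (|t|\ge 200).
\end{equation*}
\end{corollary}

The general statement involves the arithmetic factors of \cite{hiary}, which
are recalled in \S\ref{notation}. Inequality \eqref{hiary bound} below is
\cite[Theorem 1.2]{hiary}.

\begin{theorem}\label{main theorem}
For every Dirichlet character $\chi$ modulo $q$ and every $|t|\ge 200$,
\begin{equation}\label{main bound}
|L(1/2+it,\chi)|\le 7\sqrt{\Lambda(D)\tau(D)\cbf(q)}\;\fq^{1/6}\log^{3/2}\fq.
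\end{equation}
Consequently,
\begin{equation}\label{hiary bound}
|L(1/2+it,\chi)|\le \fq^{1/6}Z(\log\fq)+W(\log\fq),
\end{equation}
where
\begin{align*}
Z(X)&:=6.6668\sqrt{\cbf(q)}+(15.6004X-16.0834)\spf(q)\\
&\qquad+1.7364\sqrt{\Lambda(D)\cbf(q)Q_1(X)}\\
&\qquad+1.7364\sqrt{\Lambda(D)\cbf(q)B\tau(D/B)Q_2(X)},\\
Q_1(X)&:=65.5619-17.1704X-2.4781X^2+0.6807X^3,\\
Q_2(X)&:=-1732.5-817.82X+71.68X^2+47.57X^3,\\
W(X)&:=19.092X-101.152+(94.978X-195.696)B_1\sqf(q).
\end{align*}
\end{theorem}

In \cite{hiary}, the Dirichlet series is divided into four ranges, and its
dyadic pieces are cut further into short blocks. On each block $t\log n$ is
replaced by a Taylor polynomial, and $\chi$ is expanded by a linear or
quadratic Postnikov formula. Two hybrid lemmas bound the blocks, and a
well-spacing lemma puts them back together. The principal character is handled
by quoting a Weyl bound for $\zeta$.

Here there is one range, and its dyadic pieces are left whole. We take $K$ with
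$q\mid K^3$ and difference the sum $\sum\chi(n)n^{-it}$ along multiples of $K$.
A single congruence shows that, on each residue class modulo $K$, the
differenced character is a linear phase (Lemma~\ref{linear lemma}). A linear
phase does not affect the second derivative test, so no Taylor approximation is
needed. Applying that test to each class separately would lose too much when
$|t|$ is small compared with $q$, because most classes then contain no
stationary point. We therefore average the test over the slope of the linear
phase (Lemma~\ref{average lemma}), which is hardly more work than proving the
test itself. This deals with $n$ up to about $\fq^{2/3}$, and the functional
equation disposes of the rest (Lemma~\ref{truncation lemma}). The argument
includes even moduli and the zeta function.

Several ideas are borrowed. Differencing along multiples of $K$ is
Heath-Brown's device \cite{heath-brown}. The use of residue classes modulo $K$,
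and the counting of repeated slopes by means of $\Lambda$, come from
\cite{hiary}. Hiary also remarks there that an approximate functional equation
and twisted van der Corput lemmas would reach cube moduli, and our proof can be
seen as a variant of that suggestion. The first step of
Lemma~\ref{linear lemma} is the simplest case of Postnikov's
formula~\cite{postnikov}. Lemma~\ref{average lemma} adapts the usual proof of
the second derivative test \cite[Chapter 2]{graham-kolesnik}, and
Lemma~\ref{truncation lemma} is a standard contour shift. No result of
\cite{hiary} is used. Apart from textbook properties of $L(s,\chi)$, we quote
only the Kusmin--Landau inequality \eqref{kusmin} and Rademacher's convexity
estimate \eqref{rademacher}.

More is known by deeper methods. Petrow and Young~\cite{petrow-young} proved
the Weyl bound for all moduli, with an unspecified constant.
Francis~\cite{francis} made the Burgess bound explicit for prime moduli.
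Chandee~\cite{chandee} derived explicit bounds of much smaller order from the
generalized Riemann hypothesis, of which proofs were announced in 2026 (see,
for example, \cite{liu}). We need no information about zeros.

\section{Notation}\label{notation}

We write $e(x):=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\ZZ$.
The character modulo $1$ is counted as primitive. Throughout, $|t|\ge200$ and
$X:=\log\fq$, so that
\begin{equation*}
X>5.29,\qquad |t|^{1/3}>5.
\end{equation*}

Let $\Lambda(m)$ count the square roots of $1$ modulo $m$. This multiplicative
function equals $2$ at odd prime powers, while $\Lambda(2)=1$, $\Lambda(4)=2$
and $\Lambda(2^a)=4$ for $a\ge3$. Hence $\Lambda(m)\le\tau(m)$, and
$\Lambda(d)\le\Lambda(m)$ if $d\mid m$.

As in \cite{hiary}, we put $C:=C(q)$ and $D:=D(q)$, and use the multiplicative
functions given by
\begin{gather*}
C(p^a):=p^{\lceil a/3\rceil},\qquad
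D(p^a):=\begin{cases}
1, & a=1,\\
p^{a-2\lceil a/3\rceil}, & a>1,\ p>2,\\
2^{a-2\lceil a/3\rceil+1}, & a>1,\ p=2,
\end{cases}\\
\sqf(p^a):=p^{\lceil a/2\rceil-a/2},\qquad
\cbf(p^a):=p^{\lceil a/3\rceil-a/3},\\
\spf(p^a):=p^{\lceil a/2\rceil-\lceil a/3\rceil/2-a/6}D(p^a)^{-1/2}.
\end{gather*}
Set $D_0:=q/(q,C^2)$. Comparing exponents shows that
\begin{equation}\label{C facts}
q\mid C^3,\qquad C=\cbf(q)q^{1/3},\qquad D_0\mid D.
\end{equation}
The numbers $B$ and $B_1$ are certain greatest common divisors attached to
$\chi$ in \cite[Lemma 3.3]{hiary}. By definition they are positive integers,
and $B\mid D$. We prove \eqref{hiary bound} for every pair with these
properties.

In \S\ref{preliminary}, \S\ref{corput section} and \S\ref{primitive section},
the character $\chi$ is primitive, $K$ is any positive integer with
$q\mid K^3$, and
\begin{equation*}
E:=q/(q,K^2),\qquad R:=K|t|^{1/3}.
\end{equation*}
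Every prime factor of $q$ divides $K$, and $q$ divides $(Kq,K^3)=K(q,K^2)$.
We record that
\begin{equation}\label{K facts}
E\mid K,\qquad q\le K^2E,\qquad R\ge\fq^{1/3},\qquad R\ge5K.
\end{equation}

\section{Preliminary lemmas}\label{preliminary}

The Kusmin--Landau inequality \cite{landau,arias} may be stated as follows. Let
$g$ be a real function with a continuous monotonic derivative on a bounded
interval $I$, and suppose that $\|g'\|\ge\delta>0$ on $I$. Then, for any real
$\beta$,
\begin{equation}\label{kusmin}
\Big|\sum_{x\in I\cap(\beta+\ZZ)}e(g(x))\Big|\le\frac1\delta.
\end{equation}

\begin{lemma}\label{average lemma}
Let $f$ be a real, twice continuously differentiable function on a bounded
interval $I$. Suppose that $|f''|\ge\lambda>0$, and that $f'(I)$ lies in an
interval $J$ of length $\ell$. Put
\begin{equation*}
U(\alpha):=\sup_{\beta\in\mathbb{R}}
\Big|\sum_{x\in I\cap(\beta+\ZZ)}e(\alpha x+f(x))\Big|.
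\end{equation*}
If $M\ge1+4/\sqrt\lambda$ and $P$ is a positive integer, then
\begin{equation*}
\frac1P\sum_{j=0}^{P-1}U(j/P)\le M\ell+\frac MP+2+2\log M.
\end{equation*}
\end{lemma}

\begin{proof}
Let $d(y)$ be the distance from $y$ to $J$. Define $F(y):=\min(M,1/d(y))$ if
$d(y)\le1/2$, and $F(y):=0$ otherwise.

Fix $\alpha$ and $\beta$. As $f'$ is monotonic, the sets
\begin{equation*}
I_y:=\{x\in I:-1/2\le f'(x)-y<1/2\},\qquad (y\in\ZZ-\alpha),
\end{equation*}
partition $I$ into intervals. On $I_y$ we have
$\|\alpha+f'(x)\|=|f'(x)-y|\ge d(y)$. So $I_y$ is empty if $d(y)>1/2$, and by
\eqref{kusmin} it contributes at most $1/d(y)$ to the sum. It also contributes
at most $M$. Indeed, the part where $|f'(x)-y|<\sqrt\lambda$ is an interval of
length at most $2/\sqrt\lambda$, and so holds at most $1+2/\sqrt\lambda$ terms.
The rest consists of at most two intervals, each contributing at most
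$1/\sqrt\lambda$ by \eqref{kusmin}. Thus
$U(\alpha)\le\sum_{y\in\ZZ-\alpha}F(y)$.

For $u>0$, the set where $F>u$ lies in an interval of length
$\ell+2\min(1,1/u)$. Counting the points of $P^{-1}\ZZ$ in this interval and
integrating over $u$, we get
\begin{align*}
\sum_{j=0}^{P-1}U(j/P)\le\sum_{y\in P^{-1}\ZZ}F(y)
&\le\int_0^M\big(1+P\ell+2P\min(1,1/u)\big)\,du\\
&=M+PM\ell+2P(1+\log M).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{linear lemma}
There is an integer $b$, coprime to $E$, such that
\begin{equation*}
\chi(r+Kk+Kh)\overline\chi(r+Kk)
=\chi(r+Kh)\overline\chi(r)\,e(bhk\bar r^2/E)
\end{equation*}
for all integers $h$, $k$, $r$, $\bar r$ with $r\bar r\equiv1\pmod q$.
\end{lemma}

\begin{proof}
Put $g:=(q,K^2)$, so that $q=gE$. Since $q$ divides $g^2=(q^2,K^4)$, the map
$x\mapsto\chi(1+gx)$ is an additive character modulo $E$. Its order is exactly
$E$, for otherwise $\chi$ would be trivial on the integers congruent to $1$
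modulo some proper divisor of $q$. As $K^2/g$ is coprime to $E$, it follows
that $\chi(1+K^2x)=e(-bx/E)$ with $(b,E)=1$. Now apply $\chi$ to the congruence
\begin{equation*}
(r+Kh)(r+Kk)\equiv r(r+Kk+Kh)(1+K^2hk\bar r^2)\pmod q.
\end{equation*}
It holds because $q\mid K^3$, and all its factors are coprime to $q$.
\end{proof}

For the last lemma we need Rademacher's estimate \cite{rademacher} for a
primitive character,
\begin{equation}\label{rademacher}
|L(z,\chi)|\le\zeta(1+\eta)\Big(\frac{q|1+z|}{2\pi}\Big)^{1/2+\eta},
\qquad(\re z=-\eta,\ \ 0<\eta\le1/2).
\end{equation}
On this line it holds for $q=1$ as well.\footnote{For every $q\ge1$, the
functional equation gives
$|L(z,\chi)|=(q/\pi)^{1/2+\eta}|G(z)L(1-z,\overline\chi)|$, where
$G(z)=\Gamma(\frac{1-z+a}{2})/\Gamma(\frac{z+a}{2})$ and $a\in\{0,1\}$. We have
$|G(z)|=1$ on $\re z=1/2$ and $|G(z)|=|1+z|/2$ on $\re z=-1/2$. Rademacher's
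form of the Phragm\'en--Lindel\"of theorem gives
$|G(z)|\le(|1+z|/2)^{1/2-\re z}$ between these lines, and \eqref{rademacher}
follows.}

\begin{lemma}\label{truncation lemma}
If $1\le Y\le\fq$, then
\begin{equation*}
\Big|L(1/2+it,\chi)-\sum_{n\le Y}\frac{\chi(n)}{n^{1/2+it}}
\Big(1-\frac nY\Big)^2\Big|\le3X\sqrt{\fq/Y}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $s:=1/2+it$ and $\eta:=1/X<1/5$. By Mellin inversion, the sum equals
\begin{equation*}
\frac1{2\pi i}\int_{\re w=1}L(s+w,\chi)\frac{2Y^w}{w(w+1)(w+2)}\,dw.
\end{equation*}
We move the contour to the line $w=-1/2-\eta+iv$. This is justified since
$L(z,\chi)\ll_q|\im z|^2$ for $\re z\ge-1/2$ and $|\im z|\ge1$. The residue at
$w=0$ is $L(s,\chi)$. If $q=1$ there is one more residue, at $w=1-s$, of
modulus at most $2\sqrt Y/|t|^3<0.01$.

On the new line $|w+2|\ge1.3$, and
\begin{gather*}
|1+s+w|\le|t|+|w+2|\le|t|\,|w+2|,\\
|w(w+1)|\ge|\re(w^2+w)|=v^2+1/4-\eta^2\ge v^2+1/5.
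\end{gather*}
By the first inequality and \eqref{rademacher},
$|L(s+w,\chi)|\le\zeta(1+\eta)(\fq/2\pi)^{1/2+\eta}|w+2|$. So the shifted
integral has modulus at most
\begin{equation*}
\zeta(1+\eta)\Big(\frac{\fq}{2\pi Y}\Big)^{1/2+\eta}
\frac1\pi\int_{-\infty}^\infty\frac{dv}{v^2+1/5}
\le1.2X\cdot e\sqrt{\frac{\fq}{2\pi Y}}\cdot\sqrt5\le2.92X\sqrt{\fq/Y}.
\end{equation*}
Here we used $\zeta(1+\eta)\le1+X\le1.2X$ and $\fq^\eta=e$. As
$X\sqrt{\fq/Y}>1$, the lemma follows.
\end{proof}

\section{A hybrid van der Corput lemma}\label{corput section}

\begin{lemma}\label{corput lemma}
Let $N$ and $N'$ be positive integers with $N<N'\le2N$ and $N\le\fq/(4R)$.
Then
\begin{equation*}
\Big|\sum_{N<n\le N'}\chi(n)n^{-it}\Big|^2\le8\Lambda(E)\tau(E)RNX.
\end{equation*}
\end{lemma}

\begin{proof}
Conjugating if necessary, we take $t>0$. Let $z_n:=\chi(n)n^{-it}$ for
$N<n\le N'$, and $z_n:=0$ for other integers $n$. Put
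\begin{equation*}
S:=\sum_nz_n,\qquad T_h:=\sum_nz_{n+Kh}\overline{z_n},\qquad
V:=N/R,\qquad H:=\lceil V\rceil.
\end{equation*}
In the identity $HS=\sum_n\sum_{0\le h<H}z_{n+Kh}$, at most
$N+K(H-1)\le1.2N$ values of $n$ contribute. Applying the Cauchy--Schwarz
inequality and expanding the square gives
\begin{equation}\label{differencing}
|S|^2\le\frac{1.2N}{H^2}\sum_n\Big|\sum_{0\le h<H}z_{n+Kh}\Big|^2
\le1.2R\Big(N+2\sum_{1\le h<V}|T_h|\Big).
\end{equation}

Fix $h$ with $1\le h<V$. In terms of $x=n/K$ we have
$(n+Kh)^{-it}n^{it}=e(f(x))$, where
\begin{equation*}
f(x):=\frac t{2\pi}\log\frac x{x+h},\qquad x\in I:=(N/K,\,N'/K-h].
\end{equation*}
We split $T_h$ into the classes $n=r+Kk$ with $0\le r<K$. Only those with
$(r,q)=1$ contribute. By Lemma~\ref{linear lemma}, such a class contributes at
most $U(\alpha_r)$ in modulus, where $\alpha_r$ is the fractional part of
$bh\bar r^2/E$.

Each $\alpha_r$ is a fraction $j/P$ with $P:=E/(h,E)$. Since $(b,E)=1$, the
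value of $\alpha_r$ determines $r^2$ modulo $P$. As $P\mid E$ and $E\mid K$,
each value is taken at most $\Lambda(P)K/P\le\Lambda(E)K/P$ times. Hence
\begin{equation}\label{Th average}
|T_h|\le\Lambda(E)K\cdot\frac1P\sum_{j=0}^{P-1}U(j/P).
\end{equation}

For $x\in I$, both $x$ and $x+h$ lie in $[A,2A]$, where $A:=N/K=Vt^{1/3}$.
Therefore
\begin{equation*}
\frac{th}{8\pi A^2}\le f'(x)=\frac{th}{2\pi x(x+h)}\le\frac{th}{2\pi A^2},
\qquad
|f''(x)|=\frac t\pi\int_x^{x+h}\frac{du}{u^3}\ge\frac h{8\pi V^3}.
\end{equation*}
Since $1+4\sqrt{8\pi}<22$ and $V^3/h\ge1$, Lemma~\ref{average lemma} applies
with
\begin{equation*}
\ell=\frac{ht^{1/3}}{8V^2},\qquad M=\frac{22V^{3/2}}{\sqrt h}.
\end{equation*}
These values give $KM\ell=\frac{11}4R\sqrt{h/V}\le3R$. Moreover
$V\le\fq/(4R^2)\le\fq^{1/3}/4$ by \eqref{K facts}, so $M\le3\sqrt\fq$ and
$2+2\log M\le2X$. As $3R+2KX\le RX$, we deduce from \eqref{Th average} that
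\begin{equation*}
|T_h|\le\Lambda(E)\Big(RX+\frac{22KV^{3/2}}E\cdot\frac{(h,E)}{\sqrt h}\Big).
\end{equation*}

To sum this over $h$, note that
\begin{equation*}
\sum_{1\le h<V}\frac{(h,E)}{\sqrt h}
\le\sum_{d\mid E}\sqrt d\sum_{1\le m<V/d}\frac1{\sqrt m}\le2\tau(E)\sqrt V.
\end{equation*}
Also, the hypothesis on $N$ and \eqref{K facts} give
\begin{equation*}
\frac{KV^2}E\le\frac{NK\fq}{4ER^3}=\frac{Nq}{4K^2E}\le\frac N4.
\end{equation*}
Thus $\sum_{1\le h<V}|T_h|\le\Lambda(E)N(X+11\tau(E))$. Now
\eqref{differencing} yields
\begin{equation*}
|S|^2\le1.2(2X+23)\Lambda(E)\tau(E)RN,
\end{equation*}
and $1.2(2X+23)\le8X$ because $X>5$.
\end{proof}

\section{Proof of Theorem~\ref{main theorem}}

\subsection{Primitive characters}\label{primitive section}
We apply Lemma~\ref{truncation lemma} with $Y=\lceil\fq/(4R)\rceil$. Then
$1\le Y\le\fq$, and the error is at most $6X\sqrt R$. Divide the sum over
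$n\le Y$ into the term $n=1$ and the pieces $N<n\le\min(2N,Y)$, where
$N=1,2,4,\dots$ and $N<Y$. Every such $N$ satisfies
$4N<\fq/R\le\fq^{2/3}$. So, counting the term $n=1$, there are at most
$2X/(3\log2)<X$ pieces.

The weight $n^{-1/2}(1-n/Y)^2$ is nonnegative and decreasing for $n\le Y$. By
partial summation and Lemma~\ref{corput lemma}, each piece has modulus at most
$\sqrt{8\Lambda(E)\tau(E)RX}$. Since $\sqrt8+6/\sqrt5<5.6$, we conclude that
\begin{equation}\label{primitive bound}
|L(1/2+it,\chi)|\le5.6\sqrt{\Lambda(E)\tau(E)K}\;|t|^{1/6}\log^{3/2}\fq.
\end{equation}

\subsection{General characters}
Let $\chi$ modulo $q$ be induced by the primitive character $\chi_1$ modulo
$q_1\ge1$. Let $m$ be the product of the primes that divide $q$ but not $q_1$.
We have $1+p^{-1/2}\le\sqrt p$ for $p\ge3$, and $1+2^{-1/2}\le1.21\sqrt2$. So
the Euler factors at these primes give
\begin{equation*}
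|L(1/2+it,\chi)|\le1.21\sqrt m\,|L(1/2+it,\chi_1)|.
\end{equation*}
As $m\mid C$ and $(m,q_1)=1$, the integer $K=C/m$ satisfies $q_1\mid K^3$.
The corresponding $E=q_1/(q_1,K^2)=q_1/(q_1,C^2)$ divides $D_0$. Applying
\eqref{primitive bound} to $\chi_1$ with this $K$, and using
$1.21\cdot5.6<7$, we obtain
\begin{equation}\label{general bound}
|L(1/2+it,\chi)|\le7\sqrt{\Lambda(D_0)\tau(D_0)C}\;|t|^{1/6}\log^{3/2}\fq.
\end{equation}
In view of \eqref{C facts}, this proves \eqref{main bound}.

\subsection{Comparison of the two bounds}
To deduce \eqref{hiary bound}, we keep only the last term of $Z(X)$. The other
terms are positive for $X\ge5$. For the one involving $Q_1$, this follows from
$Q_1(5)>2$, $Q_1'(5)>9$ and the convexity of $Q_1$ on $[5,\infty)$. Also
$B_1\sqf(q)\ge1$, so $W(X)\ge114X-297>0$.

Since $X>5.29$, we have $1732.5\le12X^3$ and $817.82X\le155X^2$. Hence
\begin{equation*}
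Q_2(X)\ge35X^3-84X^2\ge19X^3.
\end{equation*}
Finally, $B\tau(D/B)\ge\tau(B)\tau(D/B)\ge\tau(D)$ and $1.7364\sqrt{19}>7$.
Therefore
\begin{equation*}
Z(X)\ge7\sqrt{\Lambda(D)\tau(D)\cbf(q)}\,X^{3/2},
\end{equation*}
and \eqref{main bound} implies \eqref{hiary bound}. \qed

\section{Proof of Corollary~\ref{cube corollary}}

For a cube $q$ we have $C=D_0=q^{1/3}$. The corollary is then
\eqref{general bound} combined with $\Lambda(D_0)\le\tau(D_0)$. \qed

\end{document}
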